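\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\EE{\mathcal{E}}
\def\T{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\estart}[2]{\mathbb{E}_{#2}\!\left[#1\right]}
\newcommand{\prstart}[2]{\mathbb{P}_{#2}\!\left(#1\right)}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\bf The exact range of total variation cutoff in trees}
\author{Claude}
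\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to factors $1+o(1)$, which mixing times, relaxation times and cutoff windows can occur together for a lazy simple random walk on a tree with $n$ vertices. Every admissible triple is realised by an explicit tree with a Gaussian cutoff profile. In particular, the largest ratio of the mixing time to the relaxation time is $(1/8+o(1))\log n$, and the narrowest window is an explicit multiple of $\tmix/\sqrt{\log n}$. Both extremes are attained by trees of maximum degree $3$.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J10.
\end{abstract}

\section{Introduction}

The lazy simple random walk $X$ on a finite connected graph stays put with probability $1/2$ and otherwise moves to a uniformly chosen neighbour. We denote its transition matrix by $P$ and its stationary distribution by $\pi$. For a vertex $x$ and $0<\epsilon<1$ put
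\[
d_x(t)=\tv{P^t(x,\cdot)-\pi},\qquad t_x(\epsilon)=\min\{t\geq 0: d_x(t)\leq\epsilon\},\qquad \tmix(\epsilon)=\max_x t_x(\epsilon),
\]
and write $\tmix=\tmix(1/4)$. The relaxation time is $\trel=(1-\lambda_2)^{-1}$, where $\lambda_2$ is the second largest eigenvalue of $P$. A sequence of graphs has \emph{cutoff} if $\tmix(\epsilon)\sim\tmix(1-\epsilon)$ for every $\epsilon$. For $\epsilon<1/2$ we call $\tmix(\epsilon)-\tmix(1-\epsilon)$ the \emph{window}. Throughout, $\Phi$ is the standard normal distribution function and $z_\epsilon=\Phi^{-1}(1-\epsilon)$.

The first trees with cutoff were found by Peres and Sousi~\cite{PS}. In terms of the number $n$ of vertices, their trees have $\tmix\asymp n\log\log n$, $\trel\asymp n$ and window $O(n\sqrt{\log\log n})$. Basu, Hermon and Peres~\cite{BHP}, extending the work of Ding, Lubetzky and Peres~\cite{DLP} on birth and death chains, proved that a sequence of trees has cutoff if and only if $\trel=o(\tmix)$, and that the window is then $O(\sqrt{\trel\tmix})$. Norris, Peres and Zhai~\cite[Lemma~2.3]{NPZ} modified the Peres--Sousi tree to obtain a hitting time whose standard deviation is $O(1/\sqrt{\log n})$ times its mean. Their results also show that this ratio is never of smaller order than $1/\log n$; see the discussion in~\cite{CP}. Gantert, Nestoridi and Schmid~\cite{GNS} gave geometric criteria for cutoff in trees, together with a simple example in which $\tmix/\trel$ has order $\log n$.

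In this paper we find all the values that the mixing time, the relaxation time and the window can take on trees with cutoff. As in~\cite{PS,NPZ,GNS}, the main part of our trees is a path with binary trees placed along it. We put the binary trees at distances from the root that form a geometric progression with ratio tending to $1$, and we make their sizes inversely proportional to these distances. Each of them is joined to the path by a stem. Lengthening the stems leaves the mixing time essentially unchanged, but increases the window and the relaxation time. It turns out that no tree can do better than this family. The precise construction is in Section~\ref{sec:construction}.

Given sequences $t_n$, $r_n$ and $\sigma_n$, set
\[
\Lambda_n=\log\min\{t_n,\,n^2/t_n\}.
\]
We call $(t_n,r_n,\sigma_n)$ \emph{admissible} if the three sequences are eventually positive, $r_n=o(t_n)$, $\Lambda_n\to\infty$ and
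\begin{equation}\label{eq:admissible}
(4-o(1))\,\frac{t_n^2}{\Lambda_n}\;\leq\;\sigma_n^2\;\leq\;(2+o(1))\,t_nr_n-12\,\frac{t_n^2}{\Lambda_n}.
\end{equation}
Here and below $n$ may be restricted to any infinite set of integers.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[\rm(a)] If $(t_n,r_n,\sigma_n)$ is admissible, then there is a sequence of trees, the $n$-th of which has $n$ vertices, that has cutoff and satisfies
\[
\trel\sim r_n\qquad\text{and}\qquad \tmix(\epsilon)=t_n+(z_\epsilon+o(1))\,\sigma_n\quad\text{for all } 0<\epsilon<1.
\]
All vertices but one have degree at most $3$. If $r_n/n\to\infty$, then the trees can be chosen to have maximum degree $3$.
\item[\rm(b)] Conversely, for every sequence of trees on $n$ vertices with cutoff and every $0<\epsilon<1/2$, the triple
\[
t_n=\tmix,\qquad r_n=\trel,\qquad \sigma_n=\frac{\tmix(\epsilon)-\tmix(1-\epsilon)}{2z_\epsilon}
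\]
is admissible.
\end{itemize}
\end{theorem}

So cutoff occurs in trees at every time scale $t_n\to\infty$ with $t_n=o(n^2)$, and at no other. Comparing the two sides of~\eqref{eq:admissible} gives $t_n/r_n\leq(1/8+o(1))\Lambda_n$. Since $\Lambda_n\leq\log n$, we obtain the following extremal values.

\begin{corollary}\label{cor:extremal}
Let $0<\epsilon<1/2$. Every sequence of trees on $n$ vertices satisfies the first of the inequalities
\[
\frac{\tmix}{\trel}\leq\left(\frac18+o(1)\right)\log n,\qquad\qquad
\frac{\tmix(\epsilon)}{\tmix(1-\epsilon)}\geq 1+\frac{4z_\epsilon-o(1)}{\sqrt{\log n}},
\]
and every such sequence with cutoff satisfies the second. There are trees of maximum degree $3$ with cutoff that attain equality in both, for all $\epsilon$.
\end{corollary}

The lower bound on the window comes from an estimate which is valid on all graphs.

\begin{theorem}\label{thm:graphs}
Let $0<\epsilon<1/2$. Consider connected graphs with $m_n$ edges for which $t_n=\tmix(1-\epsilon)$ satisfies $\sqrt{m_n}=o(t_n)$ and $t_n=o(m_n^2)$. Then
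\[
\tmix(\epsilon)-\tmix(1-\epsilon)\geq(4z_\epsilon-o(1))\,\frac{t_n}{\sqrt{\log(m_n^2/t_n)}}.
\]
\end{theorem}

Lubetzky and Sly~\cite{LS} showed that cubic graphs can have cutoff at any order from $\log n$ to $o(n^2)$. By Theorems~\ref{thm:main} and~\ref{thm:graphs}, when $n\leq t_n=o(n^2)$ no graph with $O(n)$ edges has an asymptotically narrower window than the best tree.

\begin{remark}\rm
A tree of maximum degree $\Delta$ has $\trel\geq(n-1)/\Delta$ (Remark~\ref{rem:degree}). Hence the condition $r_n/n\to\infty$ in Theorem~\ref{thm:main}(a) cannot be weakened beyond $r_n\geq cn$. We do not determine the exact range for trees of bounded degree in the borderline case $r_n\asymp n$.
\end{remark}

In Section~\ref{sec:hitting} we express the mixing time through the mean and the variance of the hitting time of the root. The idea of this reduction is from~\cite{DLP,PS,BHP}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove Theorem~\ref{thm:graphs} and the two inequalities in~\eqref{eq:admissible}. In Section~\ref{sec:construction} we construct the trees.

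\section{The hitting time of the root}\label{sec:hitting}

Let $\T$ be a tree on $n\geq3$ vertices with root $o$. We write $|x|$ for the distance from $x$ to $o$, $x\wedge y$ for the last common ancestor of $x$ and $y$, and $\T(x)$ for the set of descendants of $x$, including $x$. A \emph{branch} is a component of $\T\setminus\{o\}$.

Let $\mu(x)=2\deg(x)$, so that $\mu(x)P(x,y)=1$ for adjacent $x,y$, and $\mu(\T(x))=4|\T(x)|-2$ for $x\neq o$. Inner products and norms of functions are taken in $\ell^2(\mu)$. The Dirichlet form is $\EE(f)=\langle f,(I-P)f\rangle=\sum(f(x)-f(y))^2$, the sum being over edges.

Let $\tau_o$ be the hitting time of $o$. Starting from $x$, the expected number of visits to $y$ before $\tau_o$ is $|x\wedge y|\mu(y)$. In other words the positive semidefinite operator
\[
Gf(x)=\sum_y|x\wedge y|\,f(y)\mu(y)
\]
satisfies $Gf(o)=0$ and $(I-P)Gf=f$ on $\T\setminus\{o\}$. For a set $A$ let $\rho(A)$ be the norm of $\1_AG\1_A$, and put $\rho=\rho(\T)$. For a branch $B$, the number $\rho(B)$ is the maximum of $\|f\|^2/\EE(f)$ over $f\neq0$ supported on $B$. Also $\rho=\max_B\rho(B)\geq2$. Finally, if $o=x_0,x_1,\ldots,x_{|x|}=x$ is the path from $o$ to $x$, we set
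\begin{equation}\label{eq:mean}
h(x)=\estart{\tau_o}{x}=\sum_y|x\wedge y|\mu(y)=\sum_{i=1}^{|x|}\mu(\T(x_i))\qquad\text{and}\qquad v(x)=\Var_x(\tau_o).
\end{equation}

\begin{lemma}\label{lem:quantile}
For every $0<\epsilon<1$ there is a constant $C_\epsilon$ such that, for every rooted tree and every vertex $x$,
\[
\left|t_x(\epsilon)-h(x)-z_\epsilon\sqrt{v(x)}\right|\leq C_\epsilon\left(\rho+\rho^{1/3}v(x)^{1/3}\right).
\]
\end{lemma}

The proof rests on three claims, which will also be used later. They are essentially standard, and we prove them in the form that we need.

\begin{claim}\label{cl:basic}
\begin{itemize}
\item[\rm(i)] For every branch $B$ we have $(1-\pi(B))\rho(B)\leq\trel\leq\rho$.
\item[\rm(ii)] We have $\estart{\tau_o}{\pi}\leq\rho$. For all $x$ we have $|x|\mu(\T(x))\leq\rho$ and $2|x|^2\leq h(x)$.
\item[\rm(iii)] Fix $x$ and put $\ell(y)=|x\wedge y|$. Then
\[
v(x)+h(x)=\sum_{y,y'}\Gamma(y,y')\mu(y)\mu(y'),\quad\text{where}\quad\Gamma(y,y')=(\ell(y)+\ell(y'))|y\wedge y'|-\ell(y)\ell(y').
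\]
Moreover $|y\wedge y'|=\min\{\ell(y),\ell(y')\}$ whenever $\ell(y)\neq\ell(y')$.
\end{itemize}
\end{claim}

\begin{proof}[{\bf Proof}]
Recall that $\trel$ is the maximum of $\|f-\estart{f}{\pi}\|^2/\EE(f)$ over non-constant $f$. The numerator is at most $\|f-f(o)\|^2\leq\rho\,\EE(f)$. If $f$ is supported on $B$, then by Cauchy--Schwarz it is at least $(1-\pi(B))\|f\|^2$. This proves~(i).

The first two bounds in (ii) follow from $\langle f,Gf\rangle\leq\rho\|f\|^2$ with $f=1$ and $f=\1_{\T(x)}$. The third follows from~\eqref{eq:mean}, since $|\T(x_i)|\geq|x|-i+1$.

For (iii), the Markov property gives $\estart{\tau_o(\tau_o+1)}{x}=2\estart{\sum_{t<\tau_o}(\tau_o-t)}{x}=2Gh(x)$. Thus $v(x)+h(x)=2Gh(x)-h(x)^2$, and expanding and symmetrising yields the formula. If $\ell(y)\neq\ell(y')$, then the paths from $o$ to $y$ and $y'$ separate where the first of them leaves the path to $x$.
\end{proof}

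\begin{remark}\label{rem:degree}\rm
Every tree has a \emph{central} vertex, that is, a choice of root for which $\pi(B)\leq1/2$ for all branches $B$. For this root $\rho\leq2\trel$ by Claim~\ref{cl:basic}(i). By (ii), $\trel\geq\mu(B)/2\geq|B|$ for every branch, and so $\trel\geq(n-1)/\deg(o)$.
\end{remark}

\begin{claim}\label{cl:clt}
There is an absolute constant $C$ such that, if $x$ belongs to the branch $B$, then
\[
v(x)\leq2\rho(B)h(x)\qquad\text{and}\qquad\sup_{z\in\R}\left|\prstart{\tau_o\leq h(x)+z\sqrt{v(x)}}{x}-\Phi(z)\right|\leq\frac{C\rho(B)}{\sqrt{v(x)}}.
\]
\end{claim}

\begin{proof}[{\bf Proof}]
The time $\tau_o$ is the sum of the independent passage times from $x_i$ to $x_{i-1}$. Let $1+\xi$ be one of them, let $y=x_i$, and let $Q$ be the restriction of $P$ to $\T(y)$. Then $\mathbb{P}(\xi=j)=Q^j(y,y)/\mu(y)$. The operator $Q$ is self-adjoint with spectrum in $[0,1-1/\rho(B)]$. Hence the law of $\xi$ is a mixture of geometric laws on $\{0,1,\ldots\}$ with means $\alpha\leq\rho(B)-1$. The second and third moments of such a law are $2\alpha^2+\alpha$ and $6\alpha^3+6\alpha^2+\alpha$. It follows that
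\[
2\,\E{\xi}^2\leq\E{\xi^2}\leq2\rho(B)\,\E{\xi}\qquad\text{and}\qquad\E{\xi^3}\leq3\rho(B)\,\E{\xi^2}.
\]
Summing over $i$ gives the bound on $v(x)$. We also get $\E{|\xi-\E{\xi}|^3}\leq2\,\E{\xi^3}\leq12\rho(B)\Var(\xi)$, and the Berry--Esseen theorem for independent summands gives the second assertion.
\end{proof}

\begin{claim}\label{cl:sandwich}
For any finite irreducible lazy reversible chain, any states $x,o$ and any integers $t\geq0$ and $s\geq1$,
\[
d_x(t)\geq\prstart{\tau_o>t+s}{x}-\frac{\estart{\tau_o}{\pi}}{s},\qquad d_x(t+s)\leq\prstart{\tau_o>t}{x}+d_o(s),\qquad d_o(s)^2\leq\frac{\estart{\tau_o}{\pi}}{s}.
\]
\end{claim}

\begin{proof}[{\bf Proof}]
We have $\prstart{\tau_o>t+s}{x}\leq\estart{\prstart{\tau_o>s}{X_t}}{x}\leq d_x(t)+\prstart{\tau_o>s}{\pi}$, which gives the first bound. The second follows from the strong Markov property and the monotonicity of $d_o$. For the third we use the identity $\estart{\tau_o}{\pi}=\sum_{j\geq0}(P^j(o,o)/\pi(o)-1)$, see~\cite[Lemma~2.11]{AF}. By laziness and reversibility the terms are non-negative and non-increasing. Therefore $4d_o(s)^2\leq P^{2s}(o,o)/\pi(o)-1\leq\estart{\tau_o}{\pi}/s$.
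\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:quantile}}]
Write $h=h(x)$ and $v=v(x)$, and set $d_x(t)=1$ for $t<0$. By Claims~\ref{cl:basic} and~\ref{cl:sandwich}, for all integers $t$ and $s\geq1$,
\begin{equation}\label{eq:sandwich}
\prstart{\tau_o>t+s}{x}-\rho/s\leq d_x(t)\leq\prstart{\tau_o>t-s}{x}+\sqrt{\rho/s}.
\end{equation}
Suppose first that $\theta=(\rho^2/v)^{1/6}$ is at most a small constant depending on $\epsilon$. Take $s=\lceil\rho^{1/3}v^{1/3}\rceil$. Then $s/\sqrt v$, $\sqrt{\rho/s}$ and $\rho/\sqrt v$ are all $O(\theta)$. So~\eqref{eq:sandwich} and Claim~\ref{cl:clt} give
\[
d_x(t)=1-\Phi\left((t-h)/\sqrt v\right)+O(\theta)
\]
uniformly in $t$. Inverting this relation gives $t_x(\epsilon)=h+z_\epsilon\sqrt v+O_\epsilon(\theta\sqrt v)$, and $\theta\sqrt v=\rho^{1/3}v^{1/3}$.

In the remaining case $v=O_\epsilon(\rho^2)$. Taking $s$ to be a large multiple of $\lceil\rho\rceil$ in~\eqref{eq:sandwich} and applying Chebyshev's inequality gives $t_x(\epsilon)=h+O_\epsilon(\rho)$.
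\end{proof}

\section{Lower bound on the window}\label{sec:lower}

The following lemma limits how fast the law of a reversible chain can change.

\begin{lemma}\label{lem:speed}
Let $(H_u)_{u\geq0}$ be the transition semigroup of a continuous time chain on a finite set, reversible with respect to a positive probability measure $\pi$. If $\nu$ is a probability measure with $\nu\leq e^M\pi$, then for all $t,s>0$
\[
\tv{\nu H_t-\nu H_{t+s}}\leq2\Phi\left(\frac st\sqrt{\frac M8}\right)-1+\frac st.
\]
\end{lemma}

\begin{remark}\rm
A bound of order $s\sqrt M/t$ follows from the thermodynamic uncertainty relation of Koyuk and Seifert~\cite{KS}; see also~\cite{LGU}. We need the exact constant. The proof below is modelled on the semigroup proof of Borell's theorem by Mossel and Neeman~\cite{MN}, and our function $J$ is an analogue of theirs for a ``correlation'' $\kappa$ larger than $1$.
\end{remark}

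\begin{proof}[{\bf Proof of Lemma~\ref{lem:speed}}]
Put
\[
\kappa=\frac{2t+s}{2\sqrt{t(t+s)}}>1\qquad\text{and}\qquad\beta=\sqrt{\kappa^2-1}=\frac{s}{2\sqrt{t(t+s)}}\leq\frac s{2t}.
\]
We parametrise $(a,b)\in\R^2$ by $a=\int_0^xe^{w^2/2}\,dw$ and $b=\int_0^ye^{w^2/2}\,dw$. We define $J(a,b)$ by $J(0,0)=0$ and by its partial derivatives
\[
J_a=\Phi\left(\frac{y-\kappa x}{\beta}\right),\qquad J_b=\Phi\left(\frac{x-\kappa y}{\beta}\right).
\]
Such a function exists, because $\partial_bJ_a$ and $\partial_aJ_b$ are both equal to
\[
D=\frac{\Phi'(0)}{\beta}\exp\left(-\frac{\kappa^2x^2-2\kappa xy+\kappa^2y^2}{2\beta^2}\right).
\]
It is symmetric in $a$ and $b$. With $\lambda=e^{(y^2-x^2)/4}$ we have $J_{aa}=-\kappa D\lambda^2$ and $J_{bb}=-\kappa D\lambda^{-2}$.

Consider the vector field $V=(tJ_a,(t+s)J_b)$. The quadratic form of its Jacobian matrix, evaluated at $(p,q)$, is
\[
tJ_{aa}p^2+(2t+s)Dpq+(t+s)J_{bb}q^2=-\kappa D\left(\sqrt t\,\lambda p-\sqrt{t+s}\,\lambda^{-1}q\right)^2\leq0.
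\]
Integrating along segments, we obtain $(V(w)-V(w'))\cdot(w-w')\leq0$ for all $w,w'\in\R^2$.

Let $f=\nu/\pi$, let $\mathcal L$ be the generator, and for a state $i$ set $w_u(i)=(H_{ut}f(i),H_{u(t+s)}f(i))$. By reversibility
\[
\frac{d}{du}\sum_i\pi(i)J(w_u(i))=-\frac12\sum_{i\neq j}\pi(i)\mathcal L(i,j)\big(V(w_u(i))-V(w_u(j))\big)\cdot\big(w_u(i)-w_u(j)\big)\geq0.
\]
Comparing $u=0$ with $u=1$ gives
\begin{equation}\label{eq:monotone}
\estart{J(f,f)}{\pi}\leq\estart{J(H_tf,H_{t+s}f)}{\pi}.
\end{equation}

It remains to estimate the two sides. Let $0\leq a\leq b$. Since $J_a\leq1$ and $\Phi(-w)\leq e^{-w^2/2}/2$ for $w\geq0$,
\[
J(a,b)\leq a+J(0,b)\leq a+\int_0^\infty\Phi(-\kappa w/\beta)e^{w^2/2}\,dw\leq a+\frac12\int_0^\infty e^{-w^2/(2\beta^2)}\,dw\leq a+\beta.
\]
As $H_tf$ is the density of $\nu H_t$, the right side of~\eqref{eq:monotone} is at most $1-\tv{\nu H_t-\nu H_{t+s}}+\beta$.

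On the diagonal we have $\frac{d}{da}J(a,a)=2\Phi(-(\kappa-1)x/\beta)$, where $(\kappa-1)/\beta=\beta/(\kappa+1)\leq s/(4t)$. If $0\leq a\leq e^M$, then $0\leq x\leq\sqrt{2M}+1$. Since $\estart{f}{\pi}=1$, the left side of~\eqref{eq:monotone} is at least
\[
2\Phi\left(-\frac s{4t}\left(\sqrt{2M}+1\right)\right)\geq2-2\Phi\left(\frac st\sqrt{\frac M8}\right)-\frac s{4t}.
\]
The two estimates together prove the lemma.
\end{proof}

To apply the lemma we need the usual $u^{-1/2}$ decay of the heat kernel. The measure $\mu$ and the form $\EE$ are defined on a general graph in the same way as on a tree.

\begin{claim}\label{cl:heat}
On a connected graph with $m$ edges, $H_u=e^{u(P-I)}$ satisfies $H_u(x,y)/\pi(y)\leq\max\{2,8m/\sqrt u\}$ for all $x,y$ and $u>0$.
\end{claim}

\begin{proof}[{\bf Proof}]
The kernel $H_u(x,y)/\mu(y)$ is positive semidefinite, so its maximum $g_*$ is attained at a diagonal point $(x,x)$. Let $g=H_u(x,\cdot)/\mu$. The total mass of $\mu$ is $4m$, so we may assume that $g_*>1/(2m)$. Since $\langle g,1\rangle=1$, the set $\{g>g_*/2\}$ is not the whole graph and has at most $1/g_*$ vertices. So $g$ drops by at least $g_*/2$ along a path of at most $1/g_*$ edges, and $\EE(g)\geq g_*^3/4$. The spectral decomposition and the inequality $\alpha e^{-2u\alpha}\leq e^{-u\alpha}/u$ give $\EE(g)\leq g_*/u$. Hence $g_*\leq2/\sqrt u$.
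\end{proof}

\begin{lemma}\label{lem:shift}
Let $0<\epsilon<1/2$. Consider a sequence of connected graphs with at most $m=m_n$ edges, with marked vertices $x=x_n$. Let $t=t_n$ and $s=s_n$ be positive integers with $\sqrt m=o(t)$ and $t=o(m^2)$. If $\tv{P^t(x,\cdot)-P^{t+s}(x,\cdot)}\geq1-2\epsilon-o(1)$, then
\[
s\geq(4z_\epsilon-o(1))\,\frac{t}{\sqrt{\log(m^2/t)}}.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $L=\log(m^2/t)$, which tends to infinity. Suppose that $s\leq\alpha t/\sqrt L$ along a subsequence, where $0<\alpha<4z_\epsilon$. The spectrum of $I-P$ lies in $[0,1]$ and $\pi(x)\geq1/(2m)$. So for integers $u\geq t$, bounding total variation by the $L^2$ distance gives
\[
\tv{P^u(x,\cdot)-H_u(x,\cdot)}\leq\sqrt{m}\,\max_{0\leq w\leq1}\left|e^{-uw}-(1-w)^u\right|=O(\sqrt m/u)=o(1).
\]
By Claim~\ref{cl:heat}, the measure $\nu=H_{t/L}(x,\cdot)$ satisfies $\nu\leq e^M\pi$ with $M=(1/2+o(1))L$. We apply Lemma~\ref{lem:speed} to $\nu$, with $t-t/L$ in place of $t$. Along the subsequence this gives
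\[
\tv{P^t(x,\cdot)-P^{t+s}(x,\cdot)}\leq2\Phi(\alpha/4)-1+o(1).
\]
This is a contradiction, since $2\Phi(\alpha/4)-1<1-2\epsilon$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:graphs}}]
Let $t'=\tmix(1-\epsilon)-1$ and $s=\tmix(\epsilon)-t'$, and choose $x$ with $d_x(t')>1-\epsilon$. Since $d_x(t'+s)\leq\epsilon$, the triangle inequality and the fact that $P$ contracts total variation give
\begin{equation}\label{eq:drop}
\tv{P^u(x,\cdot)-P^{u+s}(x,\cdot)}\geq1-2\epsilon\qquad\text{for all }0\leq u\leq t'.
\end{equation}
Now apply Lemma~\ref{lem:shift} at time $t'$. The window equals $s-1$, and the lower bound on $s$ tends to infinity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}(b) (lower bound)]
We drop the index $n$ and root each tree at a central vertex, so that $\rho\leq2r$. We have $r\geq2$, as one sees by testing the difference of the indicators of two leaves. For all $\epsilon'<1/2$ we have $\tmix(\epsilon')\geq(r-1)\log(1/(2\epsilon'))$, see~\cite[Theorem~12.5]{LP}. So cutoff implies that $r=o(t)$, and in particular $t\to\infty$.

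By Lemma~\ref{lem:quantile} and Claim~\ref{cl:clt}, for each fixed $\epsilon'$ we have $t_x(\epsilon')=h(x)+O(r+\sqrt{rh(x)})$ uniformly in $x$. Therefore
\begin{equation}\label{eq:worst}
h(x)\sim t\qquad\text{whenever}\qquad t_x(\epsilon')=\tmix(\epsilon').
\end{equation}
By Claim~\ref{cl:basic}(ii), $\mu(\T(x_i))\leq\min\{4n,\rho/i\}\leq2\sqrt{n\rho/i}$. Hence $h(x)\leq4n\sqrt\rho$ for all $x$. It follows that $t^2=O(n^2r)=o(n^2t)$, and so $\Lambda\to\infty$.

Choose $t'$, $s$ and $x$ as in the proof of Theorem~\ref{thm:graphs}. Then $t'\sim t$, $s=o(t)$ and $h(x)\sim t$. Fix $0<\eta<1$ and let $u=\lfloor(1-\eta)t\rfloor$. Since $v(x)=O(rt)=o(t^2)$, Chebyshev's inequality gives $\prstart{\tau_o\leq u+s}{x}\to0$.

Let $B$ be the branch of $x$. The walks on $\T$ and on the subtree $B\cup\{o\}$ agree up to time $\tau_o$. So~\eqref{eq:drop} holds at time $u$ for the walk on this subtree, up to an error $o(1)$. As $4|B|-2=\mu(B)\leq h(x)$, the subtree has at most $m=\min\{n,t\}$ edges for large $n$. We have $\sqrt m=o(u)$ and $\log(m^2/u)=\Lambda+O(1)$, so Lemma~\ref{lem:shift} gives
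\[
2z_\epsilon\sigma+1=s\geq(4z_\epsilon-o(1))(1-\eta)\,t/\sqrt\Lambda.
\]
Since $\eta$ is arbitrary and $t/\sqrt\Lambda\to\infty$, this is the first inequality in~\eqref{eq:admissible}.
\end{proof}

\section{Upper bound on the window}\label{sec:upper}

In view of Lemma~\ref{lem:quantile}, what we need is a sharp form of the bound $v(x)\leq2\rho h(x)$.

\begin{lemma}\label{lem:variance}
Consider trees on $n$ vertices, rooted at central vertices. Let $t=t_n$ satisfy $\trel=o(t)$ and $\Lambda=\log\min\{t,n^2/t\}\to\infty$. If $x=x_n$ are vertices with $h(x)\sim t$, then
\[
v(x)\leq(2+o(1))\,t\,\trel-(12-o(1))\,t^2/\Lambda.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
We use the notation of Claim~\ref{cl:basic}(iii). Put $f=\sqrt\ell$ and $w_i=i\,\mu(\{\ell=i\})$ for $1\leq i\leq|x|$, so that $\|f\|^2=\sum_iw_i=h(x)$.

Let $\ell(y)=i$ and $\ell(y')=j$. If $ij=0$, then $\Gamma(y,y')=0$. Otherwise, since $|y\wedge y'|=\min\{i,j\}$ when $i\neq j$,
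\[
\Gamma(y,y')=2\sqrt{ij}\,|y\wedge y'|+\left(\sqrt i-\sqrt j\right)^2\min\{i,j\}-ij=2\sqrt{ij}\,|y\wedge y'|-ij\,K(\log i-\log j),
\]
where $K(u)=2e^{-|u|/2}-e^{-|u|}$. The function $\psi(u)=(e^{-u/2}-e^{-u})\1(u>0)$ is a probability density, and a direct calculation shows that $K(u')=6\int\psi(u)\psi(u+u')\,du$. Therefore
\begin{equation}\label{eq:identity}
v(x)+h(x)=2\langle f,Gf\rangle-6\int_\R F(u)^2\,du,\qquad\text{where}\quad F(u)=\sum_iw_i\,\psi(u-\log i).
\end{equation}

We start with the first term. Write $f=f_0+\bar f$, where $\bar f=\estart{f}{\pi}$. The functions $(I-P)Gf_0$ and $f_0$ agree off $o$ and both have mean zero, so they are equal. Hence $\langle f_0,Gf_0\rangle\leq\trel\|f_0\|^2\leq\trel\,h(x)$. By Claim~\ref{cl:basic}(ii) we have $\mu(\{f>u\})\leq\rho/u^2$, and so
\[
\langle f,1\rangle\leq\int_0^\infty\min\{\mu(\T),\rho/u^2\}\,du=2\sqrt{\rho\,\mu(\T)}.
\]
This gives $\|\bar f\|^2\leq4\rho$ and $\langle\bar f,G\bar f\rangle\leq4\rho^2$. Since $G$ is positive semidefinite and $\rho\leq2\trel=o(t)$, the triangle inequality yields
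\begin{equation}\label{eq:first}
\langle f,Gf\rangle\leq\left(\sqrt{\trel\,h(x)}+2\rho\right)^2=(1+o(1))\,t\,\trel.
\end{equation}

For the second term let $i_0=\max\{1,t/(n\Lambda)\}$. Since $\mu(\T)\leq4n$, we have $\sum_{i<i_0}w_i\leq4t/\Lambda=o(t)$. By Claim~\ref{cl:basic}(ii) we also have $|x|\leq\sqrt t$ for large $n$. Thus the interval $I=[\log i_0,\log\sqrt t+\log\Lambda]$ satisfies
\[
\int_IF(u)\,du\geq\sum_{i\geq i_0}w_i\int_0^{\log\Lambda}\psi(u)\,du=(1-o(1))\,t.
\]
The length of $I$ is at most $\Lambda/2+2\log\Lambda$. By Cauchy--Schwarz, $\int F^2\geq(2-o(1))t^2/\Lambda$. Together with~\eqref{eq:identity} and~\eqref{eq:first} this proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}(b) (upper bound)]
We already know that $r=o(t)$ and $\Lambda\to\infty$. Choose $x$ with $t_x(\epsilon)=\tmix(\epsilon)$. Then $h(x)\sim t$ by~\eqref{eq:worst}, and $v(x)=O(rt)$. Lemma~\ref{lem:quantile} gives
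\[
2z_\epsilon\sigma\leq t_x(\epsilon)-t_x(1-\epsilon)=2z_\epsilon\sqrt{v(x)}+o\left(\sqrt{rt}\right).
\]
Hence $\sigma^2\leq v(x)+o(rt)$, and we apply Lemma~\ref{lem:variance}. Since $v(x)\geq0$, that lemma also shows that $t^2/\Lambda=O(rt)$. So all the error terms are $o(rt)$, and the second inequality in~\eqref{eq:admissible} follows.
\end{proof}

\section{Construction of the trees}\label{sec:construction}

In this section we prove Theorem~\ref{thm:main}(a). Let $(t,r,\sigma)$ be admissible and let $n$ be large. We will use repeatedly that $\Lambda\leq\min\{\log t,\log n\}$. Define
\[
k=\lceil\Lambda^2\rceil,\qquad N=\frac tk,\qquad a=\Lambda^2\max\left\{1,\frac tn\right\},\qquad b=\frac{\sqrt t}{\Lambda^5},\qquad\delta=\frac{\log(b/a)}{k},
\]
\[
c=\frac N\delta,\qquad s=\max\left\{\frac{\sigma^2}{2t}-c,\,0\right\},\qquad a_j=\lfloor ae^{j\delta}\rfloor\quad(1\leq j\leq k).
\]
We have $\log(b/a)=\Lambda/2-7\log\Lambda$. So $\delta\sim1/(2\Lambda)$ and $c\sim2t/\Lambda$. Since $a\delta\to\infty$, we have $2\leq a_1<\cdots<a_k\leq b$. The two inequalities in~\eqref{eq:admissible} give
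\begin{equation}\label{eq:parameters}
2t(c+s)\sim\sigma^2\qquad\text{and}\qquad4c+s\leq(1+o(1))\,r.
\end{equation}
Moreover $c\to\infty$, $N=o(c)$, $\sigma=o(t)$ and $c+s=o(\sigma)$.

By a binary tree of size $m$ we mean the first $m$ vertices of the infinite binary tree in breadth first order. A vertex at depth $i$ in it has at most $2^{1-i}m$ descendants. The tree $\T$ consists of the root $o$ and three parts.

\emph{The main branch $B$.} Take a path of length $a_k$ from $o$ to a vertex $x$, and call it the spine. For $1\leq j\leq k$ let $\T_j$ be a binary tree of size $\lceil N/(4a_j)\rceil$, and put $\mu_j=4|\T_j|-2$. Join the top of $\T_j$ to the spine vertex at distance $a_j$ from $o$ by a path with $p_j=1+\lfloor s/\mu_j\rfloor$ edges, which we call a stem. Note that $\mu(\T_j)=\mu_j$.

\emph{The branch $B'$.} This is a path starting at $o$, whose purpose is to fix the relaxation time. For a path with $p$ edges the kernel of $G$ is $\min\{i,j\}$, so $\rho(B')\sim\gamma p^2$ as $p\to\infty$, for an absolute constant $\gamma>0$. We take $p=\lceil\sqrt{r/\gamma}\rceil$.

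\emph{The core.} In the \emph{first version} of the construction, all remaining vertices are leaves attached to $o$. The \emph{second version} is used only if $r/n\to\infty$. Choose $D$ with $n^{3/4}\leq2^D<2n^{3/4}$, and join $o$ to the top of a complete binary tree with $2^D$ leaves. Extend each leaf by a path with $q$ edges, where $q\leq n^{1/4}$ is as large as the total number of vertices allows. Fewer than $2^D$ vertices are left over. We arrange them in a binary tree, join its top to the spine vertex adjacent to $o$, and regard them as part of $B$.

The degrees are as stated in the theorem. We now check that there are enough vertices, and record some estimates. Since $|\mu_j-N/a_j|\leq2$, uniformly in $j$ we have
\begin{equation}\label{eq:weights}
a_j\mu_j=N+O(b),\qquad\text{where}\quad kb=o(N).
\end{equation}
In particular $\mu_j\leq N$. As $s\leq t$, we also get $p_j=O(kb)$. So the spine and the stems have $O(k^2b)=O(\sqrt t)$ vertices in total, and their depth is $O(kb)$. The branch $B'$ has $O(\sqrt t)$ vertices, and $\sqrt t\leq ne^{-\Lambda/2}$. The trees $\T_j$ have $O(k+t/a)$ vertices in total. Hence in both versions
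\begin{equation}\label{eq:small}
|B\cup B'|=O(n/\Lambda^2),
\end{equation}
and the construction is possible.

Let $Z=B\setminus\bigcup_j\T_j$. Then
\begin{equation}\label{eq:Z}
\sum_{y\in Z}|y|\mu(y)=o(N).
\end{equation}
Indeed, the spine and the stems contribute $O(k^3b^2)=O(t/\Lambda^4)$. The leftover vertices of the second version contribute $O(n^{3/4}\log n)$, and in that version $t\geq n$. Finally, the bound on the number of descendants in a binary tree shows that, uniformly in $j$ and $y\in\T_j$,
\begin{equation}\label{eq:stem}
\sum_{y'\in\T_j}\left(|y\wedge y'|-a_j\right)\mu(y')=p_j\mu_j+O(\mu_j)=s+O(N).
\end{equation}

\begin{lemma}\label{lem:branch}
We have $h(x)=t+o(N)$, $v(x)\sim\sigma^2$ and $\rho(B)\leq(1+o(1))(4c+s)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
As before let $\ell(y)=|x\wedge y|$. This function equals $a_j$ on $\T_j$ and vanishes outside $B$. By~\eqref{eq:mean}, \eqref{eq:weights} and~\eqref{eq:Z},
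\[
h(x)=\sum_ja_j\mu_j+o(N)=t+o(N).
\]
We also note that, uniformly in $i$ and $j$,
\begin{equation}\label{eq:matrix}
A_{ij}:=\min\{a_i,a_j\}\sqrt{\mu_i\mu_j}=(1+o(1))\,Ne^{-\delta|i-j|/2}.
\end{equation}

We turn to the variance. The function $\Gamma$ of Claim~\ref{cl:basic}(iii) can be written as
\[
\Gamma(y,y')=\min\{\ell(y),\ell(y')\}^2+2\ell(y)\left(|y\wedge y'|-\ell(y)\right)\1\left(\ell(y)=\ell(y')\right).
\]
It is symmetric and satisfies $0\leq\Gamma(y,y')\leq2|y|\ell(y')$. So by~\eqref{eq:Z} the pairs with a vertex in $Z$ contribute $o(tN)$ to $v(x)+h(x)$. By~\eqref{eq:stem} the remaining pairs contribute
\[
\sum_{i,j}A_{ij}^2+2\sum_ja_j\mu_j\left(s+O(N)\right).
\]
Since $\delta\to0$ and $k\delta\to\infty$, the first sum is asymptotic to $2kN^2/\delta=2tc$. As $N=o(c)$ and $h(x)=o(tc)$, we conclude that $v(x)\sim2t(c+s)\sim\sigma^2$.

It remains to bound $\rho(B)$. Since $G$ is positive semidefinite, $\rho(B)\leq\rho(Z)+\rho(B\setminus Z)$. The norm $\rho(Z)$ is at most the trace, which is $o(N)$ by~\eqref{eq:Z}. On $B\setminus Z$ we split the kernel $|y\wedge y'|$ into $\min\{\ell(y),\ell(y')\}$ and a remainder. The remainder is symmetric and non-negative, and it vanishes unless $y$ and $y'$ lie in the same $\T_j$. Its norm is at most its largest row sum, which is $s+O(N)$ by~\eqref{eq:stem}. The first part has the same norm as the matrix $(A_{ij})$. By~\eqref{eq:matrix} the row sums of this matrix are at most $(4+o(1))N/\delta=(4+o(1))c$.
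\end{proof}

\begin{claim}\label{cl:core}
We have $h(y)=O(r)$ uniformly in $y\notin B$. For every $y\in B$, the expected time to reach the spine from $y$ is at most $s+O(N)$. For every fixed $\eta>0$ we have $d_o(\lceil\eta\sigma\rceil)\to0$.
\end{claim}

\begin{proof}[{\bf Proof}]
We use~\eqref{eq:mean}. On $B'$ we have $h=O(p^2)=O(r)$. On the core, $h=2$ in the first version and $h=O(n+q^2)=O(n)$ in the second. For $y\in B$ the expected time to reach the spine is $h(y)-h(x\wedge y)$, which is at most $s+O(N)$ by~\eqref{eq:Z} and~\eqref{eq:stem}. In particular $\max_yh(y)=O(t)$.

In the first version~\eqref{eq:small} now gives $\estart{\tau_o}{\pi}=O(1+t/\Lambda^2)=o(\sigma)$. The last assertion then follows from Claim~\ref{cl:sandwich}.

In the second version we identify the vertices of the core that are at the same distance from $o$. The result is a lazy reversible chain on a weighted tree. The function $d_o$ is unchanged, because $P^u(o,\cdot)$ and $\pi$ are both constant on each level of the core. Let $\partial$ be the last level.

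The expected time to pass from one level to the next is the $\mu$-mass of everything on the root side of the edges between them, divided by the number of these edges. The numbers of edges are $1,2,\ldots,2^D$, followed by $q$ copies of $2^D$. Their reciprocals have a bounded sum. So, starting from $o$ or from any level of the core, the expected hitting time of $\partial$ is
\[
O\left(\mu(B\cup B')+D+q^2\right)=O(n/\Lambda^2).
\]
Using~\eqref{eq:small} and $n\leq t$, we see that $\estart{\tau_\partial}{o}$ and $\estart{\tau_\partial}{\pi}$ are both $O(t/\Lambda^2)=o(\sigma)$. We apply Claim~\ref{cl:sandwich} with target $\partial$ and $u=\lfloor\eta\sigma/2\rfloor$ to get
\[
d_o(2u)\leq\prstart{\tau_\partial>u}{o}+\sqrt{\estart{\tau_\partial}{\pi}/u}\to0.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}(a)]
We have $\rho(B')\sim r$. By Lemma~\ref{lem:branch} and~\eqref{eq:parameters} we have $\rho(B)\leq(1+o(1))r$. For a branch in the core, $\rho(\cdot)$ is at most the largest row sum of $G$, which is the maximum of $h$ on that branch. This is $2$ in the first version and $O(n)$ in the second, so it is $o(r)$. Since $\pi(B')\to0$, Claim~\ref{cl:basic}(i) gives $\trel\sim r$.

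By Lemma~\ref{lem:branch} we have $\rho(B)=o(\sigma)$ and $h(x)=t+o(\sigma)$. So Claim~\ref{cl:clt} shows that under $\mathbb{P}_x$ the variable $(\tau_o-t)/\sigma$ converges in law to a standard normal. Fix $z\in\R$ and let $u=\lfloor t+z\sigma\rfloor$. Before time $\tau_o$ the walk from $x$ stays in $B$, and hence
\[
d_x(u)\geq\prstart{\tau_o>u}{x}-\pi(B)=1-\Phi(z)-o(1).
\]

For the matching upper bound we use Claim~\ref{cl:core}. From a vertex outside $B$ the walk hits $o$ in expected time $o(t)$. From a vertex of $B$ it reaches the spine in expected time $o(\sigma)$. The time that it then needs to hit $o$ is stochastically dominated by the hitting time from $x$. Therefore, for every fixed $\eta>0$, Claim~\ref{cl:sandwich} gives
\[
\max_yd_y(u)\leq\max_y\prstart{\tau_o>u-\lceil\eta\sigma\rceil}{y}+d_o(\lceil\eta\sigma\rceil)\leq1-\Phi(z-\eta)+o(1).
\]
Thus $\max_yd_y(\lfloor t+z\sigma\rfloor)\to1-\Phi(z)$ for every $z$. As $\sigma\to\infty$, this gives $\tmix(\epsilon)=t+(z_\epsilon+o(1))\sigma$. Cutoff follows because $\sigma=o(t)$.
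\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:extremal}}]
The second inequality follows from Theorem~\ref{thm:main}(b), since $\Lambda_n\leq\log n$. If the first one failed, then $\tmix/\trel\to\infty$ along a subsequence on which it fails. There is cutoff along this subsequence, by~\cite{BHP} or by Lemma~\ref{lem:quantile}. Then~\eqref{eq:admissible} gives $\tmix/\trel\leq(1/8+o(1))\Lambda_n$, a contradiction.

For the last assertion take
\[
t_n=n(\log n)^2,\qquad r_n=8n\log n,\qquad\sigma_n=2n(\log n)^{3/2}.
\]
Then $\Lambda_n\sim\log n$, the triple is admissible and $r_n/n\to\infty$. The trees of Theorem~\ref{thm:main}(a) have maximum degree $3$ and attain both bounds.
\end{proof}

\end{document}
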